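\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rd}{\mathrm{d}}

\begin{document}

\title[Line fibrations and the standard contact form]
{An elementary proof that contact structures induced by line fibrations
of $\R^3$ are standard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C12, 53D10, 53D35}

\begin{abstract}
Becker and Geiges, building on work of Harrison, proved that a contact
structure orthogonal to a fibration of $\R^3$ by lines is diffeomorphic
to the standard one. The known proofs go through tightness and
Eliashberg's classification. We construct the diffeomorphism directly,
by four changes of variables that work for every such fibration.
Beyond calculus, only the Morse lemma is used. One further estimate
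shows that the contact \emph{form} dual to the fibration is itself
diffeomorphic to $\rd z+x\,\rd y$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{line fibration} of $\R^3$ is given by a smooth unit vector field
$V$ whose integral curves are straight lines, that is,
\begin{equation}\label{eq:line}
V\bigl(p+tV(p)\bigr)=V(p)\qquad\text{for all } p\in\R^3,\ t\in\R .
\end{equation}
The orthogonal plane field $\xi=V^\perp$ is the kernel of
\[
\alpha=\langle V,\rd p\rangle=V_1\,\rd x_1+V_2\,\rd x_2+V_3\,\rd x_3 ,
\]
and it is a contact structure if $\alpha\wedge\rd\alpha$ vanishes
nowhere. We give a new proof of the following theorem.

\begin{thm}[Becker--Geiges \cite{BG}]\label{thm:main}
If a line fibration of $\R^3$ defines a contact structure $\xi$, then
$\xi$ is diffeomorphic to the standard contact structure
$\ker(\rd z+x\,\rd y)$.
\end{thm}

As in \cite{BG}, the diffeomorphism may reverse orientation.

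\subsection*{Previous proofs}
I know of three routes to Theorem~\ref{thm:main}.
\begin{enumerate}
\item The original proof has two cases. If some line has no parallel in
the fibration, then $\xi$ is tight by Harrison \cite{H19}, who uses a
tightness criterion of Etnyre, Komendarczyk and Massot \cite{EKM}.
Otherwise, Becker and Geiges \cite{BG} use a version of a lemma of
Salvai \cite{S} to show that $\rd V$ has rank one. They then classify
these fibrations and treat them explicitly.
\item Harrison \cite{H21} gave another proof of tightness, based on his
structure theory of line fibrations that contain parallel lines.
\item Becker \cite{B} proved that a contact structure in dimension three
is universally tight if it admits a free and proper Reeb flow. This
applies to all line fibrations at once, and it is the most economical
earlier route that I know.
\end{enumerate}
Each route needs a tightness theorem strong enough to contain
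Bennequin's theorem \cite{Ben} that the standard structure is tight.
To pass from ``tight'' to ``standard'', each then needs Eliashberg's
classification of tight contact structures on $\R^3$ \cite{E92,E93}.

\subsection*{What is new}
The proof in Section~\ref{sec:proof} removes both of these deep inputs.
It does not use the notion of tightness, any theorem of contact
topology, or any information about parallel lines or the rank of
$\rd V$. Beyond calculus (flows, partitions of unity and the Poincar\'e
lemma), it uses only the Morse lemma.

The construction also yields a stronger statement, which to my knowledge
is new. It does not follow from the classification of contact
structures, which controls a contact form only up to a conformal factor.

\begin{thm}\label{thm:strict}
Under the hypothesis of Theorem~\ref{thm:main}, there is a
diffeomorphism $\Psi$ of $\R^3$ with $\Psi^*(\rd z+x\,\rd y)=\alpha$.
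\end{thm}

Theorem~\ref{thm:strict} is proved in Section~\ref{sec:strict}, which is
not needed for Theorem~\ref{thm:main}.

\subsection*{Sources of the ingredients}
The individual devices are known, and each is proved below in the form
we need. Step~1 represents a line by its point nearest to the origin, as
in \cite{S,H19}. It makes concrete the fact that the Reeb flow is free
and proper, which is the viewpoint of \cite{B}. Step~2 is a standard
argument from Morse theory. Step~3 is an explicit action--angle version
of a special case of the theorem of Greene and Shiohama \cite{GS} on
volume forms. The twist in Step~4 appears in \cite{EKP} and \cite{BEM}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $w=x+iy=re^{i\theta}$ for the coordinate on $\C$, and let
$D_R=\{|w|<R\}$ for $0<R\le\infty$. On $\C\times\R$ put
\[
\alpha_0=\rd z+\lambda_0,\qquad
\lambda_0=\tfrac12(x\,\rd y-y\,\rd x)=\tfrac12r^2\,\rd\theta .
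\]
Since $\alpha_0=\rd(z-\tfrac12xy)+x\,\rd y$, the form $\alpha_0$ is
diffeomorphic to $\rd z+x\,\rd y$. We use it as the standard model.

\subsection*{Step 1: straighten the lines}
Let $h(p)=\langle p,V(p)\rangle$. By \eqref{eq:line},
\[
h\bigl(p+tV(p)\bigr)=h(p)+t .
\]
Hence $M=h^{-1}(0)$ is a smooth, properly embedded surface transverse to
$V$, and
\[
\Phi\colon M\times\R\to\R^3,\qquad \Phi(q,t)=q+tV(q),
\]
is a diffeomorphism, with inverse
$p\mapsto\bigl(p-h(p)V(p),\,h(p)\bigr)$. Let $\lambda$ be the
restriction of $\alpha$ to $M$. As $|V|=1$, we have
$\langle V,\rd V\rangle=0$, so
\[
\Phi^*\alpha=\langle V,\ \rd q+t\,\rd V+V\,\rd t\rangle=\rd t+\lambda .
\]
Thus $\Phi^*(\alpha\wedge\rd\alpha)=\rd t\wedge\rd\lambda$, and the
contact condition says that $\rd\lambda$ vanishes nowhere on $M$.

\subsection*{Step 2: $M$ is a plane}
The function $\rho(q)=|q|^2$ is proper on $M$ and has a nondegenerate
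minimum at $0\in M$. It has no other critical point. Indeed, at
$q\in M\setminus\{0\}$ the vector $V(q)$ lies in $q^\perp$ but not in
$T_qM$, so $T_qM\ne q^\perp$.

A surface with such a function is a plane, by the following usual
argument. Put $M_a=\{q\in M:|q|<a\}$. The Morse lemma
\cite[Lemma~2.2]{M} gives a diffeomorphism
$\kappa\colon M_\varepsilon\to D_\varepsilon$ with $|\kappa(q)|=|q|$,
for some $\varepsilon>0$. Use a partition of unity to patch the radial
field $x\partial_x+y\partial_y$ of this chart with the field
$2\rho\,\nabla\rho/|\nabla\rho|^2$ on $M\setminus\{0\}$. After shrinking
$\varepsilon$, this gives a vector field $Y$ on $M$ that satisfies
$\rd\rho(Y)=2\rho$ and equals the radial field on $M_\varepsilon$. Its
flow satisfies $|\varphi_s(q)|=e^s|q|$, so it exists for all time. The
diffeomorphisms
\[
e^s\,\kappa\circ\varphi_{-s}\colon
M_{e^s\varepsilon}\to D_{e^s\varepsilon}\qquad(s\ge0)
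\]
extend one another, because $\kappa\circ\varphi_{-s}=e^{-s}\kappa$ on
$M_\varepsilon$. Together they form a diffeomorphism $M\to\C$.

We identify $M$ with $\C$ in this way. After a reflection if necessary,
\[
\rd\lambda=f\,\rd x\wedge\rd y\qquad\text{with } f>0 .
\]

\subsection*{Step 3: make the area form standard}
Define smooth functions on $\C$ by
\begin{gather*}
\bar f(w)=\frac1{2\pi}\int_0^{2\pi}f(e^{i\tau}w)\,\rd\tau,\qquad
m(w)=\Bigl(2\int_0^1s\,\bar f(sw)\,\rd s\Bigr)^{1/2},\\
u(w)=\frac1{2\pi\bar f(w)}\int_0^{2\pi}\tau\,f(e^{i\tau}w)\,\rd\tau .
\end{gather*}
The functions $\bar f$ and $m$ are positive and depend only on $r$.
Consider the smooth map
\[
\psi\colon\C\to\C,\qquad \psi(w)=m(w)\,e^{iu(w)}\,w .
\]
The polar coordinates of $\psi(w)$ are $R=rm$ and $\Theta=\theta+u$. We
have $R^2=2\int_0^r\sigma\bar f(\sigma)\,\rd\sigma$. Since
$\partial_\theta$ and $\partial_\tau$ act in the same way on
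$f(e^{i\tau}w)$, integration by parts gives
$\partial_\theta u=(f-\bar f)/\bar f$. Therefore
\begin{equation}\label{eq:polar}
R\,\rd R=\bar f\,r\,\rd r,\qquad \partial_\theta\Theta=f/\bar f .
\end{equation}
So $R$ increases strictly with $r$, from $0$ to some
$R_\infty\in(0,\infty]$. On each circle $|w|=r>0$, the angle $\Theta$
increases strictly and gains $2\pi$ in one turn. Hence $\psi$ is a
bijection onto $D=D_{R_\infty}$. By \eqref{eq:polar},
\[
\psi^*\rd\lambda_0=R\,\rd R\wedge\rd\Theta
=f\,r\,\rd r\wedge\rd\theta=\rd\lambda
\]
away from $0$, and by continuity $\psi^*\rd\lambda_0=\rd\lambda$ at $0$
as well. Thus $\psi$ has Jacobian $f>0$ everywhere and is a
diffeomorphism $\C\to D$.

By the Poincar\'e lemma, $\lambda-\psi^*\lambda_0=\rd g$ for a smooth
function $g$ on $\C$. The diffeomorphism
\[
G\colon\C\times\R\to D\times\R,\qquad
G(w,t)=\bigl(\psi(w),\,t+g(w)\bigr),
\]
then satisfies $G^*\alpha_0=\rd t+\lambda$. With Step~1 we obtain a
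diffeomorphism
\begin{equation}\label{eq:Psi}
\Psi_0=G\circ\Phi^{-1}\colon\R^3\to D\times\R
\qquad\text{with}\qquad\Psi_0^*\alpha_0=\alpha .
\end{equation}

\subsection*{Step 4: twist the cylinder onto the whole space}
Let $k=R_\infty^{-2}\ge0$. The map
\[
T\colon D\times\R\to\C\times\R,\qquad
T(w,z)=\Bigl(\frac{e^{2ikz}\,w}{\sqrt{1-k|w|^2}},\ z\Bigr),
\]
is a diffeomorphism, with inverse
$(w,z)\mapsto\bigl(e^{-2ikz}w/\sqrt{1+k|w|^2},\,z\bigr)$. It satisfies
\[
T^*\alpha_0=\rd z+\frac{r^2}{2(1-kr^2)}\,(\rd\theta+2k\,\rd z)
=\frac{\alpha_0}{1-kr^2}.
\]
So the diffeomorphism $T\circ\Psi_0\colon\R^3\to\C\times\R$ carries
$\xi$ to $\ker\alpha_0$. This proves Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:strict}}\label{sec:strict}

By \eqref{eq:Psi}, it suffices to show that $D=\C$, that is, that the
area
\[
A=\int_M\rd\lambda=\pi R_\infty^2\in(0,\infty]
\]
is infinite. View $M$ again as a surface in $\R^3$, and let $Z$ be the
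vector field on $M$ defined by $\rd\lambda(Z,\cdot)=\lambda$. We claim
that
\begin{equation}\label{eq:bound}
|\langle Z(q),q\rangle|\le|q|^2\qquad\text{for all }q\in M .
\end{equation}
Given this, $|q|$ grows at most exponentially along the flow of $Z$, in
either time direction. Since $M$ is properly embedded, the flow exists
for all time. Cartan's formula gives
$\mathcal L_Z\rd\lambda=\rd\lambda$, so the time-one map is a
diffeomorphism of $M$ that multiplies $\rd\lambda$ by $e$. Hence $A=eA$,
and so $A=\infty$.

To prove \eqref{eq:bound}, fix $q\in M\setminus\{0\}$ and let
$L=\rd_qV\colon\R^3\to\R^3$. Then
\[
\rd\alpha(v,v')=\langle Lv,v'\rangle-\langle Lv',v\rangle,\qquad
\rd h(v)=\alpha(v)+\langle q,Lv\rangle .
\]
The image of $L$ lies in $\xi_q$ because $|V|=1$, and $LV=0$ by
\eqref{eq:line}. In particular $\rd\alpha(V,\cdot)=0$. For $v\in T_qM$
we have $\rd\alpha(Z,v)=\alpha(v)$ and $\rd h(v)=0$, so
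\begin{equation}\label{eq:Z}
\rd\alpha(Z,v)=-\langle q,Lv\rangle .
\end{equation}
Both sides vanish for $v=V$, so \eqref{eq:Z} holds for all $v\in\R^3$.

Complete $e_1=q/|q|$ to an orthonormal basis $e_1,e_2$ of $\xi_q$, and
let
\[
\begin{pmatrix}a&b\\c&a'\end{pmatrix}
\]
be the matrix of $L|_{\xi_q}$ in this basis. The contact condition says
that $\rd\alpha(e_1,e_2)=c-b$ is nonzero. Taking $v=e_2$ in \eqref{eq:Z}
gives $\langle Z,e_1\rangle\,(c-b)=-|q|\,b$, that is,
\[
\langle Z,q\rangle=\frac{b}{b-c}\,|q|^2 .
\]
It remains to show that $bc\le0$, for then $|b|\le|b-c|$.

For every $t$, the map $p\mapsto p+tV(p)$ has the smooth inverse
$p\mapsto p-tV(p)$, so its differential $I+tL$ is invertible. Thus $L$
has no nonzero real eigenvalue, a fact observed by Harrison \cite{H21}.
If $bc>0$, the discriminant $(a-a')^2+4bc$ would be positive. Then
$L|_{\xi_q}$ would have two distinct real eigenvalues, one of them
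nonzero. Hence $bc\le0$, which proves \eqref{eq:bound} and
Theorem~\ref{thm:strict}.\qed

\section{Two remarks}

\begin{rem}
Theorem~\ref{thm:strict} does not hold for all contact forms on $\R^3$
with free and proper Reeb flow. The area of the space of Reeb orbits is
an invariant of such a form. It is finite for $\alpha_0$ on
$D_1\times\R\cong\R^3$ and infinite for $\alpha_0$ on $\C\times\R$.
\end{rem}

\begin{rem}
Suppose that some plane, say $\{x_3=0\}$, is transverse to all the
lines. This is so for every fibration without parallel lines, and in
particular for every nondegenerate one; see \cite[Section~2.1]{H19}. In
Step~1 we may then take $h=x_3/V_3$. The surface $M$ becomes that plane,
Step~2 is unnecessary, and the contactomorphism $T\circ\Psi_0$ is given
by explicit integrals, with
$g(w)=\int_0^1(\lambda-\psi^*\lambda_0)_{sw}(w)\,\rd s$. Harrison
\cite[Section~3]{H19} had suggested that an explicit contactomorphism
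might exist in the nondegenerate case.
\end{rem}

\begin{thebibliography}{99}

\bibitem{B}
T.~Becker,
\emph{Geodesic vector fields, induced contact structures and tightness
in dimension three}, arXiv:2403.12903.

\bibitem{BG}
T.~Becker and H.~Geiges,
\emph{The contact structure induced by a line fibration of $\R^3$ is
standard}, Bull. Lond. Math. Soc. \textbf{53} (2021); arXiv:1905.03169.

\bibitem{Ben}
D.~Bennequin,
\emph{Entrelacements et \'equations de Pfaff},
Ast\'erisque \textbf{107--108} (1983), 87--161.

\bibitem{BEM}
M.~S.~Borman, Ya.~Eliashberg and E.~Murphy,
\emph{Existence and classification of overtwisted contact structures in
all dimensions}, Acta Math. \textbf{215} (2015), 281--361.

\bibitem{E92}
Ya.~Eliashberg,
\emph{Contact $3$-manifolds twenty years since J.~Martinet's work},
Ann. Inst. Fourier (Grenoble) \textbf{42} (1992), 165--192.

\bibitem{E93}
Ya.~Eliashberg,
\emph{Classification of contact structures on $\R^3$},
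Int. Math. Res. Not. (1993), 87--91.

\bibitem{EKP}
Ya.~Eliashberg, S.~S.~Kim and L.~Polterovich,
\emph{Geometry of contact transformations and domains: orderability
versus squeezing}, Geom. Topol. \textbf{10} (2006), 1635--1747.

\bibitem{EKM}
J.~B.~Etnyre, R.~Komendarczyk and P.~Massot,
\emph{Tightness in contact metric $3$-manifolds},
Invent. Math. \textbf{188} (2012), 621--657.

\bibitem{GS}
R.~E.~Greene and K.~Shiohama,
\emph{Diffeomorphisms and volume-preserving embeddings of noncompact
manifolds}, Trans. Amer. Math. Soc. \textbf{255} (1979), 403--414.

\bibitem{H19}
M.~Harrison,
\emph{Contact structures induced by skew fibrations of $\R^3$},
Bull. Lond. Math. Soc. \textbf{51} (2019), 887--899; arXiv:1904.00405.

\bibitem{H21}
M.~Harrison,
\emph{Fibrations of $\R^3$ by oriented lines},
Algebr. Geom. Topol. \textbf{21} (2021); arXiv:1911.06804.

\bibitem{M}
J.~Milnor,
\emph{Morse Theory}, Ann. of Math. Stud. \textbf{51},
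Princeton University Press, 1963.

\bibitem{S}
M.~Salvai,
\emph{Global smooth fibrations of $\R^3$ by oriented lines},
Bull. Lond. Math. Soc. \textbf{41} (2009), 155--163.

\end{thebibliography}

\end{document}
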